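# Counting in Binary Inside a Sum-Check: Optimal Streaming Verification for Frequency Statistics and Graph Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

A verifier with $v$ bits of space reads a stream of $m$ updates and checks an $h$-bit proof from an untrusted prover. We show that every statistic $\sum_i g(i,f_i)$ of the final frequencies can be verified exactly with $hv=\tilde O(m)$, at every point of this curve. The universe size enters only through polylogarithmic factors. The tradeoff is optimal for every non-affine function of the frequencies.

In particular, the total cost of verifying the number of distinct elements or the maximum frequency is $\tilde\Theta(\sqrt m)$. The best exponent for general frequency-based functions had been $2/3$ since the model was introduced.

The same construction verifies weighted shortest paths, minimum spanning forests and maximum-weight matchings with space $\tilde O(v)$ and help $\tilde O(n+m/v)$. A separate argument improves the tradeoff for triangle counting.

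## 1. Introduction

### Model

Let $N$ bound the universe size $U$, the stream length, the magnitude of an update, and the parameters $m$ and $n$. *Small* means $\operatorname{polylog}N$, and $\tilde O$ hides small factors. A *word* is a bit string of small length. A function on words is *explicit* if its values are words and it is computable in small space.

An update $(i,\Delta)$ adds $\Delta\in\mathbb Z^c$ to the vector $f_i$ of key $i\in[U]$, where $c$ is small. A stream has **size $m$** if one of the following holds, and the verifier knows which:

- **(A)** It has at most $m$ updates, of any sign and magnitude.
- **(B)** The final vectors are nonnegative and $\sum_i\|f_i\|_1\le m$. The stream may be much longer than $m$.

We use the online schemes of Chakrabarti, Cormode, Goyal and Thaler [CCGT14]. As in that paper, the prover sends a random *seed* before the stream and a proof after it. Our seeds have $O(\log^2N)$ bits. The verifier has private coins, reads everything once, and sends nothing. Our schemes have the following guarantees.

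- **Completeness.** For every stream, with probability at least $1-1/N$ over the seed, the honest proof is always accepted.
- **Soundness.** For every stream, *every* seed and every proof, a wrong answer is accepted with probability $O(1/N)$.

An $[h,v]$-scheme uses $\tilde O(h)$ bits of help and $\tilde O(v)$ bits of space. Time is not charged. A *seedless* scheme has no opening message and has perfect completeness. Long answers are streamed by the prover and then accepted or rejected, as in [CGT20].

### Previous results

Chakrabarti, Cormode, McGregor and Thaler [CCMT14] achieved $hv=\tilde O(U)$ when $g$ is a low-degree polynomial. For general $g$ and $m=\Theta(U)$, they obtained total cost $\tilde O(m^{2/3})$ against a lower bound of $\Omega(\sqrt m)$. This class includes the number of distinct elements $F_0$ and yields the maximum frequency $F_\infty$. Ghosh [Gho20] improved the logarithmic factors. Gur and Raz [GR15] reached $hv=\tilde O(U)$ for $F_0$ on insertion-only streams, in a stronger model with *trusted* public randomness.

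For sparse streams, [CCGT14] gave $[m/\sqrt v,v]$-schemes for disjointness and frequency moments, again with total cost $\tilde O(m^{2/3})$. Their $m$ counts nonzero frequencies. For nonnegative frequencies, it agrees with ours up to small factors whenever the average nonzero frequency is small, as it is for sets.

For $n$-vertex graphs, Chakrabarti, Ghosh and Thaler [CGT20] sought schemes on the optimal curve $hv=n^2$. They reached it for unweighted matching when $v\le n$, and Trabelsi [Tra26] recently did so for maximum flow. The shortest-path schemes of [CGT20] lose factors of the largest distance $D$ and the largest weight $W$. Schemes with help linear in the number of edges appear in [CMT13].

### New results

**Theorem 1.** For every explicit integer-valued $g$ and all $h,v\ge1$ with $hv\ge m$, there is an $[h,v]$-scheme for $\sum_i g(i,f_i)$ on streams of size $m$. Conversely, for every fixed non-affine $g:\mathbb N\to\mathbb Z$ and $U\ge m$, every online scheme for $\sum_i g(f_i)$ has $hv=\tilde\Omega(m)$.

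In a graph stream, the keys are vertex pairs and the final values are nonnegative weights. The edges are the pairs of positive weight.

**Theorem 2.** For every $v\ge1$, graph streams of size $m$ have $[n+m/v,v]$-schemes for:

- directed weighted single-source shortest paths;
- minimum spanning forest;
- maximum-weight matching in general graphs.

If each edge arrives once with its weight, the schemes are seedless. For shortest paths and matching, the tradeoff is optimal up to small factors whenever $nv\le m\le n^2$.

**Theorem 3.** For fixed $\tau\in(0,1)$ and $\varepsilon>0$, triangles in turnstile multigraph streams can be counted by a seedless $[n^{1+\tau+\tau^2/4+\varepsilon},\,n^{1-\tau}]$-scheme.

| Problem | Previous | Here |
|---|---|---|
| General $g$, $F_0$, $F_\infty$, with $m=\Theta(U)$ | $[m^{2/3},m^{2/3}]$ [CCMT14, Gho20] | $[m/v,v]$ |
| Sparse disjointness and moments | $[m/\sqrt v,v]$ [CCGT14] | $[m/v,v]$ |
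| Unweighted shortest paths, $v\le n$ | $[Dn^2/v,v]$ [CGT20] | $[n+m/v,v]$ |
| Weighted shortest paths | $[DWn,n]$, $[Dn,Wn]$ [CGT20] | $[n+m/v,v]$ |
| Matching, $v\le n$ | $[n^2/v,v]$, unweighted [CGT20] | $[n+m/v,v]$, weighted |
| Triangles, $v=\sqrt n$ | help $n^2$ [CGT20] | help $n^{25/16+\varepsilon}$ |

Three problems remain open. We do not remove the seed from Theorem 1. We do not give the matching scheme with $o(n)$ help asked for in [CGT20]. We also prove no lower bound for general schemes beyond the square-root barrier (see [GS24]).

### The idea

Sum-check schemes [LFKN92, AW09] pack $h$ numbers into a polynomial of degree less than $h$. The verifier stores one random evaluation of it. Applying an arbitrary function to numbers as large as $F$ multiplies the degree by $F$. Listing the keys with larger frequencies costs $m/F$. Balancing these costs gives the exponent $2/3$.

We avoid this loss using two facts.

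1. A nonlinear sketch can maintain the *binary digits* of $h/2^\ell$ counters modulo $2^\ell$, in small space and with degree at most $h$.
2. It suffices to keep $\tilde O(m/2^\ell)$ hashed counters modulo $2^\ell$ for each $\ell$. Together with $\tilde O(h)$ numbers from the prover, they determine every frequency, each from a small number of bits.

The factors $2^\ell$ cancel, so each scale costs space $\tilde O(m/h)$. The decoder can only overestimate, so a single sum exposes a bad seed.

Several ingredients come from earlier work. Nonlinear sketches entered this area in [Tha16, CGT20], and prover-chosen hash functions in [CCGT14]. Small characteristic is used in [GR15]. Taking a minimum of overestimates is the Count-Min principle [CM05], and layered short counters recall Counter Braids [LMP+08]. We also use modulus amplification in the style of Toda, Yao, and Beigel–Tarui [BT94].

## 2. Packed tables

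Let $R=(\mathbb Z/2^b)[Y]/(\pi(Y))$, where $\pi$ is monic of degree $d$ and irreducible modulo 2. Let $E\subseteq R$ consist of the $2^d$ polynomials of degree less than $d$ with coefficients in $\{0,1\}$.

The quotient $R/2R$ is a field and 2 is nilpotent. Hence differences of distinct elements of $E$ are units, and Vandermonde matrices on distinct points of $E$ are invertible. Therefore:

> A nonzero polynomial in $R[X]$ of degree at most $t$ has at most $t$ roots in $E$.

Fix a set $H\subseteq E$ of $h$ *rows*. For $x\in G\subseteq H$, let
$$\delta_{G,x}(X)=\prod_{x'\in G\setminus\{x\}}\frac{X-x'}{x-x'}.$$
This polynomial has degree $|G|-1$ and is the indicator of $x$ on $G$. It can be evaluated in small space.

The verifier chooses a secret uniform $r\in E$ at the start. Every polynomial in $X$ in Sections 2–7 has degree $\tilde O(h)$. Each is determined by the stream and the prover's messages, independently of $r$.

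Choose a small $b$ such that every integer sum we verify has absolute value less than $2^{b-1}$. Then choose $d=O(\log N)$ such that $2^d$ exceeds $N$ times every degree. A comparison at $r$ of two different polynomials now detects the difference with probability at least $1-1/N$. To prove soundness, we may thus assume that all polynomials compared at $r$ are identical.

**Sum-check.** Suppose the verifier knows $P(r)$. The prover streams the coefficients of a polynomial $\hat P$ obeying the degree bound. In small space, the verifier computes $\hat P(r)$ and $\sum_{x\in H}\hat P(x)$, and he rejects if $\hat P(r)\ne P(r)$. This verifies $\sum_{x\in H}P(x)$ with help $\tilde O(h)$.

**Extensions.** An explicit $\phi:\{0,1\}^t\to\mathbb Z$ has the multilinear extension
$$\tilde\phi(Z)=\sum_{a\in\{0,1\}^t}\phi(a)\prod_{j=1}^t\bigl(a_jZ_j+(1-a_j)(1-Z_j)\bigr).$$
It agrees with $\phi$ on Boolean inputs, has small degree, and can be evaluated over $R$ in small space. Word-valued functions are extended bit by bit.

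**Definition.** A *packed table* is an array of words $z_{x,y}$, with rows $x\in H$ and $\tilde O(v)$ columns $y$. Each column comes with a tuple $Z_y$ of polynomials of degree $\tilde O(h)$, one per bit, such that $Z_y(x)=z_{x,y}$ for all $x\in H$. The verifier *holds* the table if he stores every $Z_y(r)$. The all-zero word is called *blank*.

**Lemma 4.** A verifier holding a packed table can perform any constant number of the following operations in space $\tilde O(v)$. The functions $\phi$ and $a$ are explicit.

1. Replace every entry $z$ by $\phi(z)$.
2. While an array of words $\Lambda[1..T]$ streams past, replace every entry $z$ by $(z,\Lambda[a(z)])$.
3. Verify $\sum_{x,y}\phi(z_{x,y})$, using help $\tilde O(h)$.

*Proof.* For (1), use the polynomials $\tilde\phi(Z_y)$.

For (2), let $\chi_t(z)$ indicate that $a(z)=t$. Represent the $j$th new bit by $\sum_t\Lambda[t]_j\,\tilde\chi_t(Z_y)$. Its value at $r$ is accumulated as $\Lambda$ arrives.

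For (3), apply sum-check to $\sum_y\tilde\phi(Z_y)$.

Each operation multiplies degrees by a small factor. ∎

## 3. Binary counters of low degree

**Lemma 5.** Let $G\subseteq H$, and let integers $(C_x)_{x\in G}$ start at zero and receive any sequence of $\pm1$ updates. By storing $\ell$ elements of $R$, the verifier can obtain the values at $r$ of polynomials $B_0^*,\dots,B_{\ell-1}^*$ such that:

- $B_j^*(x)$ is bit $j$ of $C_x\bmod2^\ell$, for every $x\in G$;
- $\deg B_j^*\le b^2\,2^j(|G|-1)$.

*Proof.* Start with $B_0=\dots=B_{\ell-1}=0$. When $C_x$ changes, update all the $B_j$ simultaneously:
$$B_j\leftarrow B_j+\delta_{G,x}\prod_{t<j}B_t\qquad\text{for an increment},$$
$$B_j\leftarrow B_j+\delta_{G,x}\prod_{t<j}(1-B_t)\qquad\text{for a decrement}.$$
The verifier performs these operations on the values at $r$.

The bound $\deg B_j\le2^j(|G|-1)$ is invariant, because the added term has degree at most
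$$(|G|-1)\Bigl(1+\sum_{t<j}2^t\Bigr)=2^j(|G|-1).$$
In particular, the bound does not depend on the number of updates.

At points of $G$, all values lie in the subring $\mathbb Z/2^b$. An update to $C_x$ changes no value on $G\setminus\{x\}$. At $x$, an increment flips the parity of $B_j$ exactly when all lower parities are 1. A decrement flips it exactly when all lower parities are 0. These are the rules of binary counting, so the parity of $B_j(x)$ is bit $j$ of $C_x\bmod 2^\ell$.

After the stream, set $B_j^*=1-(1-B_j^{\,b})^b$. If $z\in\mathbb Z/2^b$ is even, then $z^b=0$. If $z$ is odd, then $1-z^b$ is even, so $(1-z^b)^b=0$. Hence $B_j^*(x)$ equals the required bit exactly. ∎

## 4. Recovering frequencies from truncated counters

In this section, $f_i\in\mathbb N^c$ and $F_i=\|f_i\|_1$. We assume that $h$ and $v$ are powers of two and that $\sum_iF_i\le hv$. Vector inequalities and remainders are taken coordinatewise.

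Put $L=\log_2v$ and $K=\lceil\log_2(N(h+U))\rceil$. Let $\lambda$ be the least power of two that is at least $4(K+1)(L+1)$. All three numbers are small.

The seed specifies hash functions
$$\rho:[U]\to H,\qquad \eta_1,\dots,\eta_K:[U]\to\{0,\dots,\lambda v-1\}.$$
For a random seed, these functions are mutually independent and have uniform values. The function $\rho$ is $K$-wise independent, and each $\eta_k$ is pairwise independent. Standard polynomial hashing achieves this with $O(\log^2N)$ bits.

For each row $x$ and each *trial* $k\in[K]$, form $\lambda$ complete binary trees of height $L$. Together they have $\lambda v/2^\ell$ nodes at level $\ell$. Leaves are at level 0 and roots at level $L$.

In trial $k$, key $i$ belongs to the level-$\ell$ node at position $\lfloor\eta_k(i)/2^\ell\rfloor$ in row $\rho(i)$. Call this node $\nu_{k,\ell}(i)$. For $\ell<L$, call its sibling $\sigma_{k,\ell}(i)$. Let $C(\nu)$ be the sum of $f_j$ over the keys $j$ belonging to $\nu$. Define
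$$\hat f_{i,k}=C(\nu_{k,L}(i))-\sum_{\ell<L}\bigl(C(\sigma_{k,\ell}(i))\bmod2^\ell\bigr).\tag{1}$$

Without the remainders, the right side telescopes to the total at the leaf. Taking remainders can only decrease the subtracted terms. So, **for every seed**,
$$\hat f_{i,k}\ \ge\ C(\nu_{k,0}(i))\ \ge\ f_i.\tag{2}$$

Let $k(i)$ be the least $k$ minimizing $\|\hat f_{i,k}\|_1$, and put $\hat f_i=\hat f_{i,k(i)}$. Call the seed *good* if
$$\sum_i\|\hat f_i\|_1=\sum_iF_i.\tag{3}$$

**Lemma 6.** If the seed is good, then $\hat f_i=f_i$ for every $i$. Moreover, no key $j\ne i$ with $f_j\neq0$ belongs to the leaf $\nu_{k(i),0}(i)$.

*Proof.* Equation (3) forces both inequalities in (2) to be equalities at $k=k(i)$, for every $i$. ∎

**Lemma 7.** A random seed is good with probability at least $1-1/N$.

*Proof.* Write $F_j'=\min(F_j,v)$.

*Row loads.* Fix a row $x$. Let $Y_j=(F_j'/v)\,\mathbf 1[\rho(j)=x]\in[0,1]$ and $S=\sum_jY_j$, so that $\mathbb E S\le1$. Let $Q$ be the sum of $Y_{j_1}\cdots Y_{j_K}$ over ordered tuples of distinct keys. By $K$-wise independence, $\mathbb EQ\le(\mathbb ES)^K\le1$.

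If $S\ge K+1$, then choosing the indices one at a time gives
$$Q\ge S(S-1)\cdots(S-K+1)\ge2^K.$$
By Markov's inequality and a union bound, except with probability $h2^{-K}$, every row $x$ satisfies
$$\sum_{j:\rho(j)=x}F_j'\le(K+1)v.$$
Fix such a $\rho$.

*One trial.* Fix $i$ and $k$. For $0\le\ell\le L$, let $W_\ell$ be the sum of $F_j'$ over keys $j\ne i$ belonging to $\nu_{k,\ell}(i)$. Pairwise independence gives
$$\mathbb EW_\ell\le(K+1)v\cdot\frac{2^\ell}{\lambda v}.$$
Thus $\Pr[W_\ell\ge2^{\ell-1}]\le2(K+1)/\lambda$. By the choice of $\lambda$, with probability at least $1/2$ we have $W_\ell<2^{\ell-1}$ for all $\ell$.

Suppose this happens. Every term of every $W_\ell$ is then less than $v$, so $F_j'=F_j$ for all keys involved. Since $W_0<1/2$, the leaf total equals $f_i$. The sibling $\sigma_{k,\ell}(i)$ lies below $\nu_{k,\ell+1}(i)$ and does not contain $i$. Hence its coordinates are at most $W_{\ell+1}<2^\ell$. The remainders in (1) therefore change nothing, and $\hat f_{i,k}=f_i$.

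*All keys.* The trials are independent. Except with probability $U2^{-K}$, every key has an exact trial, and then (2) implies (3). The total failure probability is at most $(h+U)2^{-K}\le1/N$. ∎

## 5. The tabulation theorem

Theorems 1 and 2 both follow from the next statement.

**Theorem 8.** Let $hv\ge m$. On a stream of size $m$, with help $\tilde O(h)$ and space $\tilde O(v)$, the verifier can come to hold a packed table with $\tilde O(h)$ rows whose nonblank entries are exactly the records $(i,f_i)$ with $f_i\ne0$. Each record is written in binary and appears once. Completeness and soundness are as in Section 1.

*Proof.* We may assume $h,v\le m$.

**Step 0: normalization.** In case (B), split each update into $\pm1$ updates of single coordinates.

In case (A), give each key one counter for each coordinate, sign and binary position. An update increments the counters corresponding to its 1-digits. There are $c'=O(c\log N)$ counters per key. They are nonnegative and their total is at most $c'm$, so we replace $h$ by $c'h$. Once these counter vectors are tabulated, Lemma 4(1) converts them to the $f_i$ and blanks the records with $f_i=0$.

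After rounding $h$ and $v$ up to powers of two, we are in the setting of Section 4, with unit updates.

**Step 1: reading the stream.** For each $\ell<L$, partition $H$ into $\min(h,2^\ell)$ groups of size $\max(1,h/2^\ell)$.

For every trial, level $\ell<L$, position at that level, coordinate and group $G$, run one copy of Lemma 5 with $\ell$ bits. Its counter $C_x$ is the chosen coordinate of the corresponding node in row $x$.

The number of copies at level $\ell$ is at most
$$K\cdot\frac{\lambda v}{2^\ell}\cdot c\cdot2^\ell=cK\lambda v,$$
so the total space is $\tilde O(v)$. Every resulting bit polynomial has degree at most
$$b^2\,2^\ell(|G|-1)\le b^2h.$$

For each trial, root position and coordinate, the verifier also maintains the linear sketch $\sum_{x\in H}C_x\delta_{H,x}(r)$. Here $C_x$ is that coordinate of that root in row $x$. Finally, he maintains the sum of all updates, which ends as $\sum_iF_i$.

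**Step 2: the roots.** The prover sends all $cK\lambda h$ root values as integers in $[0,hv]$. The verifier recomputes the linear sketches from these values and rejects on a mismatch. Since $2^b>hv$, a wrong value gives a different polynomial. We may therefore assume that all root values are correct.

In the same pass, the verifier accumulates $\sum_x\operatorname{bit}_j(C_x)\,\delta_{H,x}(r)$ for every $j$. He now has the values at $r$ of bit polynomials for the roots as well.

**Step 3: checking the seed.** For a key $i$, list the bit polynomials of the $K$ roots and $KL$ truncated siblings that occur in (1). At each level, use the group containing $\rho(i)$. Call this tuple $Z_i$.

The tuple has small length and degree at most $b^2h$, and the verifier knows $Z_i(r)$. The value $Z_i(\rho(i))$ is a Boolean word from which $k(i)$ and $\hat f_i$ are explicitly computable. Let $\mu$ be the explicit function taking this word to $\|\hat f_i\|_1$. Define
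$$P(X)=\sum_{i\in[U]}\delta_{H,\rho(i)}(X)\,\tilde\mu(Z_i(X)).$$

At a row other than $\rho(i)$, the tuple $Z_i$ need not be Boolean, but its term is multiplied by zero. Hence
$$\sum_{x\in H}P(x)=\sum_i\|\hat f_i\|_1.$$
The degree of $P$ is $\tilde O(h)$. The verifier computes $P(r)$ by looping over the keys, runs sum-check, and rejects unless (3) holds.

**Step 4: the table.** The columns are the $K\lambda v$ pairs $(k,p)$ of a trial and a leaf position.

Let $\psi_{i,k}$ be the explicit function that decodes $Z_i(\rho(i))$ and returns the word $(1,i,\hat f_i)$ if $k(i)=k$ and $\hat f_i\ne0$. Otherwise it returns the blank word. Define the column polynomials by
$$T_{k,p}(X)=\sum_{i:\eta_k(i)=p}\delta_{H,\rho(i)}(X)\,\tilde\psi_{i,k}(Z_i(X)).$$
They have degree $\tilde O(h)$, and the verifier computes their values at $r$ by another loop over the keys.

Only keys belonging to leaf $p$ of trial $k$ in row $x$ contribute to $T_{k,p}(x)$. Since (3) holds, Lemma 6 shows that at most one contribution is nonblank, and that its record is correct. Each key with $f_i\ne0$ contributes exactly once, in trial $k(i)$. So the table is as required.

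The soundness argument made no assumption about the seed. With a good seed, the honest prover passes every check, so completeness follows from Lemma 7. ∎

## 6. Proof of Theorem 1

**Upper bound.** Write
$$\sum_i g(i,f_i)=\sum_i g(i,0)+\sum_{i:f_i\ne0}\bigl(g(i,f_i)-g(i,0)\bigr).$$
The verifier computes the first sum himself. He verifies the second by Theorem 8 and Lemma 4(3).

**Lower bound.** In the Index problem, Alice holds $z\in\{0,1\}^k$, Bob holds $j\in[k]$, and the answer is $z_j$. Every online Merlin–Arthur protocol for Index, with help $h\ge1$ and communication $v$, has $hv=\Omega(k)$ [CCMT14, CCGT14]. An online scheme run on Alice's updates followed by Bob's gives such a protocol, up to a logarithmic factor in the help.

Since $g$ is not affine, there is an $a$ with $g(a+1)-g(a)\ne g(a+2)-g(a+1)$. For each $i\le k$, Alice inserts $a+z_i$ copies of key $i$ and $a+1-z_i$ copies of key $k+i$. At this point the statistic does not depend on $z$.

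Bob inserts one copy of key $j$. The statistic changes by $g(a+z_j+1)-g(a+z_j)$, which determines $z_j$. The stream has $(2a+1)k+1$ updates, so we may take $k=\Omega(m)$. ∎

The function $g$ is needed only after the stream, so it may depend on a word sent by the prover. For $F_\infty$, the prover names a value $F$. The verifier checks that no frequency exceeds $F$ and that at least one equals it. Taking $c=2$ gives inner product, disjointness, multiset inclusion, and exact Hamming and $\ell_1$ distances.

## 7. Proof of Theorem 2

An *edge-local certificate* is an array $\Lambda$ of $\tilde O(n)$ words that contains a claimed answer. It is checked by:

- a deterministic RAM test on $\Lambda$ alone, running in time $\tilde O(n)$;
- a constant number of equations $\sum_{\text{edges }e}\phi^\Lambda(e,w_e)=t$, where $t$ is read from $\Lambda$, and $\phi$ is explicit apart from a constant number of adaptive lookups in $\Lambda$.

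Some certificate must pass, and every passing certificate must contain a correct answer.

**Lemma 9.** A problem with edge-local certificates has an $[n+m/v,v]$-scheme on graph streams of size $m$. The scheme is seedless if each edge arrives once with its weight.

*Proof.* Put $h=\lceil m/v\rceil$ and tabulate the edges by Theorem 8.

If each edge arrives once, tabulate directly instead. Put each arriving record in the next unused cell $(x,y)$ by adding its bits, multiplied by $\delta_{H,x}(r)$, to $Z_y(r)$. This needs no seed.

The prover streams $\Lambda$ once for the RAM test and once for each lookup. Fingerprints check that all copies agree. A deterministic RAM computation whose input length and running time are at most $T$ has a seedless $[T,1]$-scheme [CMT13], and this handles the test. Lemma 4(2) performs the lookups for all edges at once, and Lemma 4(3) verifies the sums. ∎

It remains to give the certificates, all of which are classical. We use the fact that a rooted forest can be preprocessed in near-linear time so that a lowest-common-ancestor (LCA) query takes a constant number of lookups [BF00]. When needed, this structure is included in $\Lambda$, and the RAM test recomputes it.

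**Shortest paths from $s$.** The certificate gives labels $D(u)\in\mathbb N\cup\{\infty\}$ with $D(s)=0$. It also gives a parent $p(u)$ for each $u\ne s$ with a finite label. There are two edge equations.

1. The number of edges $(u,u')$ with $D(u')>D(u)+w_{uu'}$ is zero.
2. The number of edges $(u,u')$ with $u'\ne s$, $p(u')=u$ and $D(u')=D(u)+w_{uu'}<\infty$ equals the number of vertices other than $s$ with finite labels.

The first equation implies $D(u)\le\operatorname{dist}(s,u)$. The second says that every parent edge exists and is tight. Weights are positive, so labels strictly decrease along parent pointers. Following these pointers must therefore reach $s$, giving a path of length $D(u)$. The true distances and a shortest-path tree pass both checks.

**Minimum spanning forest.** The certificate gives a rooted forest on the vertices, with a claimed weight for each parent edge. It also gives the merge forest obtained by adding these edges in increasing order of weight. Each internal node of the merge forest is labelled by the weight of its merge. The RAM test checks both forests. The LCA label of two connected vertices is then the largest weight on the path between them.

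One edge equation checks that every parent edge exists with its claimed weight. Another checks that no graph edge joins different trees or weighs less than the LCA label of its endpoints. These are exactly the cycle optimality conditions.

**Maximum-weight matching.** We use Edmonds' duality theorem in the integral form of Cunningham and Marsh [CM78]. For integer weights, the maximum weight of a matching equals the minimum of
$$\sum_u y_u+\sum_B z_B\frac{|B|-1}{2}$$
over nonnegative integers $y_u$ and $z_B$, where $B$ ranges over odd vertex sets, subject to
$$y_u+y_{u'}+\sum_{B\ni u,u'}z_B\ge w_{uu'}\qquad\text{for every edge }uu'.\tag{4}$$
Moreover, some optimum has laminar support, and hence uses $O(n)$ sets.

The certificate gives each vertex's mate and the claimed weight of that edge. It also gives such a dual solution, stored as a tree whose leaves are the vertices, with a dummy root of value zero. Each internal node stores the sum of $z$ over itself and its ancestors.

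The RAM test checks the matching, the tree, the stored sums, nonnegativity, the odd set sizes, and equality of the two objective values. One edge equation checks that all matched edges exist with their claimed weights. Another checks that no edge violates (4), whose sum is a single lookup at an LCA.

**Optimality.** Take $k=\Theta(\sqrt m)$, small enough for the constructions below to fit. Alice encodes $k^2$ bits as a bipartite graph with $k$ vertices on each side. Bob wants to learn whether the edge $ij$ is present.

For shortest paths, direct Alice's edges from left to right, and let Bob add an edge from the source to $i$. Then $j$ is at distance 2 exactly when $ij$ is present.

For matching, Bob attaches a pendant edge to each of the $2k$ vertices except $i$ and $j$. The maximum matching has size $2k-1$ if $ij$ is present, and $2k-2$ otherwise.

In both cases the Index bound gives $hv=\tilde\Omega(m)$. This matches Lemma 9 when $nv\le m$. ∎

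## 8. Triangle counting

We combine Thaler's incremental count [Tha16] with interpolation through a fast matrix multiplication algorithm. Björklund and Kaski [BK16] used such interpolation for non-streaming proofs.

Let $\omega(\cdot,\cdot,\cdot)$ denote the rectangular matrix multiplication exponent in characteristic zero. Building on the bound $\omega\le9/4$ [OAI26], Uznański [Uzn26] proved that $\omega(1,k,1)\le1+k+1/(4k)$ for $k\ge1$. Therefore
$$\theta:=\omega(\tau,1,\tau)=\tau\,\omega(1,1/\tau,1)\le1+\tau+\tau^2/4.$$
We construct an $[n^{\theta+\varepsilon},n^{1-\tau}]$-scheme. The cited bound is used only to estimate $\theta$.

*Proof of Theorem 3.* Choose a constant $n_0$ and a bilinear algorithm over $\mathbb Q$ that multiplies a $\lceil n_0^\tau\rceil\times n_0$ matrix by an $n_0\times\lceil n_0^\tau\rceil$ matrix with at most $n_0^{\theta+\varepsilon}$ products.

Take its $\lceil\log_{n_0}n\rceil$th tensor power and pad with zeros. This gives $t\ge n^\tau$, $h=O(n^{\theta+\varepsilon})$, linear forms $\alpha_q,\beta_q$ and scalars $\gamma_q(x,x')$ such that
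$$(MM'^{\mathsf T})_{xx'}=\sum_{q=1}^h\gamma_q(x,x')\,\alpha_q(M)\,\beta_q(M')$$
for all $t\times n$ matrices $M,M'$.

Work modulo a prime $p=\operatorname{poly}(N)$ that divides no denominator, exceeds $3hN$, and exceeds twice the largest possible count. Each coefficient is a product of $O(\log n)$ constants, so it is computable in small space. Interpolate each coefficient as a function of $q$. This gives $\alpha_X,\beta_X,\gamma_X$ of degree less than $h$ in $X$.

Name the vertices by pairs $(x,y)\in[t]\times[\lceil n/t\rceil]$. Let $A^y$ be the $t\times n$ block of the current adjacency matrix formed by the rows $(\cdot,y)$. Adding $\Delta$ to the edge between $(x,y)$ and $(x',y')$ changes the triangle count by $\Delta\,(A^y(A^{y'})^{\mathsf T})_{xx'}$. The final count is therefore $\sum_{q=1}^hQ(q)$, where
$$Q(X)=\sum_{\text{updates}}\Delta\,\gamma_X(x,x')\,\alpha_X(A^y)\,\beta_X(A^{y'}),$$
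and each term uses the matrix just before its update.

For a secret uniform $r\in\mathbb F_p$, the verifier maintains the linear sketches $\alpha_r(A^y)$ and $\beta_r(A^y)$ for all $y$. From these he accumulates $Q(r)$, using space $\tilde O(n^{1-\tau})$ in total. The prover sends $Q$, which has degree less than $3h$, and the verifier checks it at $r$. ∎

This improves the previous help bound $\min(n^{1+2\tau},n^2)$ for all $0<\tau<2\sqrt2-2$.

Some dependence on matrix multiplication is unavoidable for schemes of this kind. Stream the three blocks $A,B,C$ of a tripartite graph in order. Running our verifier, or a triangle verifier from Section 2 of [CGT20], at each summation point gives an identity
$$\operatorname{tr}(ABC)=\sum_{q=1}^h\Gamma_q\bigl(\Psi_q(\Phi_q(A),B),C\bigr).\tag{5}$$
Here all maps are polynomial, and the states $\Phi_q$ and $\Psi_q$ have $v$ coordinates.

**Proposition 10.** Identity (5) implies that $n\times n$ matrix multiplication has tensor rank at most $2hv^2$ over the same field.

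*Proof.* Fix $q$, and translate the states so that $\Phi(0)=0$ and $\Psi(0,0)=0$. Write $[\cdot]_A$, $[\cdot]_B$ and $[\cdot]_{AB}$ for the parts of bidegree $(1,0)$, $(0,1)$ and $(1,1)$ in $(A,B)$. The trilinear part of the $q$th summand has the form
$$\sum_j[\Psi_j]_{AB}\,c_j(C)+\sum_{j,k}[\Psi_j]_A[\Psi_k]_B\,c_{jk}(C),$$
with $c_j$ and $c_{jk}$ linear. Also $[\Psi_j]_{AB}=\sum_i[\Phi_i]_A\,b_{ij}(B)$, with $b_{ij}$ linear. So the trilinear part of each summand has rank at most $2v^2$. These parts sum to $\operatorname{tr}(ABC)$. ∎

Thus schemes of the form (5) can attain the whole curve $hv=n^{2+o(1)}$ only if matrix multiplication has rank $n^{2+o(1)}$.
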